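\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sett}[thm]{Setting}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Imag}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Projective normality of general polarized abelian varieties]{An elementary proof of projective normality\\ of general polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

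\begin{document}

\begin{abstract}
A theorem of A.~Ito states that a general $g$-dimensional polarized abelian variety $(X,L)$ with $\chi(L)\geq 2^{2g-1}$ is projectively normal unless its type is $(2,4,\dots,4)$. We give a short proof. The leading terms of theta functions reduce the theorem to finding $g$ elements of a finite abelian group which avoid certain relations with coefficients in $\{-1,0,1,2\}$. These elements are found by counting or written down directly.
\end{abstract}

\maketitle

\section{Introduction}

All varieties below are complex.

For an ample line bundle $L$ on an abelian variety $X$ of dimension $g$, the powers $L^m$ with $m\geq 3$ are projectively normal by Koizumi \cite{Koi}. For $L$ itself, the answer depends on the moduli of $(X,L)$ and on its type $(d_1,\dots,d_g)$. Iyer \cite{Iye} proved projective normality when $X$ is simple and $\chi(L)>2^g g!$, and Hwang and To \cite{HT} proved it when $(X,L)$ is general and $\chi(L)\geq (8g)^g/(2\cdot g!)$. The optimal bound for general $(X,L)$ is due to Ito, and our aim is to prove it by elementary means.

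\begin{thm}[{\cite[Theorem 1.1]{Ito}}]\label{thm_main}
Let $D=(d_1,\dots,d_g)$ be a type such that $d_1\cdots d_g\geq 2^{2g-1}$ and $D\neq(2,4,\dots,4)$. Then a general polarized abelian variety of type $D$ is projectively normal.
\end{thm}

The exception is necessary, because no line bundle of type $(2,4,\dots,4)$ is projectively normal \cite{Rub}.

\medskip
Ito's proof rests on the basepoint-freeness threshold of Jiang and Pareschi \cite{JP}. He computes the types of a family of polarizations on products of elliptic curves and bounds their thresholds along flags of abelian subvarieties. He then runs an induction over decompositions of $D$, which uses earlier results on special types \cite{FG2,Ito1d} and treats several cases separately. We replace all of this by one condition on the finite group
\[
G_D=\Z/d_1\Z\oplus\dots\oplus\Z/d_g\Z .
\]

\begin{defn}\label{def_adm}
A nonzero vector in $\Z^k$ is \emph{positive} if its last nonzero entry is positive. A sequence $a_1,\dots,a_k$ in an abelian group is \emph{admissible} if
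\[
c_1a_1+\dots+c_ka_k\neq 0\qquad\text{for every positive } c\in\{-1,0,1,2\}^k .
\]
\end{defn}

\begin{thm}\label{thm_criterion}
Let $D=(d_1,\dots,d_g)$ be a type. If $G_D$ contains an admissible sequence of length $g$, then a general polarized abelian variety of type $D$ is projectively normal.
\end{thm}

To prove Theorem \ref{thm_criterion}, we take an \'etale cover of $E^g$, where $E$ is an elliptic curve, and let $E$ degenerate. The matrices describing the map $H^0(L)^{\otimes2}\to H^0(L^2)$ then tend to matrices whose rank can be read off from leading monomials. To deduce Theorem \ref{thm_main}, we construct an admissible sequence. For odd $d_1$ we choose its terms one at a time. Each term must avoid two sets of at most $|G_D|/2$ elements, both containing $0$, and the bound $2^{2g-1}=2\cdot4^{g-1}$ is exactly what this count requires. For even $d_1$ the sequence is explicit.

The first step follows earlier work. The reduction to quadrics and the use of an isogeny to a principally polarized abelian variety are due to Iyer \cite{Iye}. Fuentes Garc\'ia \cite{FG1} turned this into a rank condition on matrices of theta values, which he checked by computer for $g=3,4$; Lemma \ref{lem_rank} is a form of his criterion. Degenerations of theta functions were applied to linear systems of type $(1,\dots,1,d)$ by Debarre, Hulek and Spandaw \cite{DHS}, and test varieties isogenous to products of elliptic curves are central to \cite{Ito1d,Ito}. What we add is the admissibility condition and the construction of admissible sequences. The counting in that construction is a greedy argument of the familiar Gilbert--Varshamov kind.

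\medskip
Section \ref{sec_prelim} collects two preliminary lemmas. Theorem \ref{thm_criterion} is proved in Section \ref{sec_theta}, and Theorem \ref{thm_main} in Section \ref{sec_groups}. Section \ref{sec_beta} is a supplement, not needed for Theorem \ref{thm_main}, which shows that the same examples also give Ito's refinement $\beta(X,L)<1/2$ for the threshold.

\section{Preliminaries}\label{sec_prelim}

We write $\e(t)=\exp(2\pi\sqrt{-1}\,t)$, and $x\cdot y=\sum_i x_iy_i$ for $x,y\in\C^g$.

\subsection{Abelian varieties}

A \emph{type} is a sequence $D=(d_1,\dots,d_g)$ of positive integers with $d_1|d_2|\cdots|d_g$. An ample line bundle $L$ has type $D$ if $d_1,\dots,d_g$ are the elementary divisors of the alternating form $c_1(L)$ on the period lattice. In that case $h^0(L^k)=k^gd_1\cdots d_g$ for $k\geq1$. We call $L$ \emph{projectively normal} if $\Sym^kH^0(L)\to H^0(L^k)$ is surjective for all $k\geq 1$; this forces $L$ to be very ample.

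We use two standard facts.
\begin{enumerate}
\item[(a)] The moduli space of polarized abelian varieties of type $D$ is irreducible \cite[Chapter 8]{BL}.
\item[(b)] If $M,N$ are ample line bundles on an abelian variety $X$ and $U\subset\Pic^0(X)$ is a nonempty open set, then $H^0(M\otimes N)=\sum_{P\in U}H^0(M\otimes P)\cdot H^0(N\otimes P^{-1})$ \cite[7.3.3]{BL}.
\end{enumerate}

\begin{lem}[{cf.\ \cite[Section 2]{Iye}}]\label{lem_one}
Suppose that $H^0(L)^{\otimes 2}\to H^0(L^2)$ is surjective for one $(X,L)$ of type $D$. Then a general polarized abelian variety of type $D$ is projectively normal.
\end{lem}

\begin{proof}
Surjectivity depends only on the numerical class of $L$, since numerically equivalent ample line bundles are translates of each other. In a family it is the surjectivity of a map of vector bundles, so it is Zariski open. By (a), it holds for a general $(X,L)$ of type $D$.

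Fix such a pair. By openness again, $H^0(L)\cdot H^0(L\otimes P)=H^0(L^2\otimes P)$ for all $P$ in a nonempty open set $U\subset \Pic^0(X)$. For $k\geq2$, (b) gives
\[
H^0(L^{k+1})=\sum_{P\in U}H^0(L)\cdot H^0(L\otimes P)\cdot H^0(L^{k-1}\otimes P^{-1})\subset H^0(L)\cdot H^0(L^k),
\]
and we conclude by induction on $k$.
\end{proof}

\subsection{Lattices}

\begin{lem}\label{lem_lattice}
If $G_D$ contains an admissible sequence $a_1,\dots,a_g$, then there is a sublattice $\Lambda\subset\Z^g$ with $\Z^g/\Lambda\simeq G_D$ which contains no positive vector of $\{-1,0,1,2\}^g$.
\end{lem}

\begin{proof}
The kernel $\Lambda'$ of the map $\Z^g\to G_D$, $c\mapsto\sum c_ia_i$, contains no such vector. Choose a basis $\xi_1,\dots,\xi_g$ of $\Z^g$ such that $\Lambda'=\bigoplus d_i'\Z\xi_i$ with $d_1'|\cdots|d_g'$. Since $\Z^g/\Lambda'$ embeds in $G_D$, we have $d_i'|d_i$ for all $i$. (For a prime power $p^k$, the number of $i$ with $p^k|d_i$ is the dimension of the $p$-torsion of $p^{k-1}G_D$, and this cannot increase on passing to a subgroup.) Take $\Lambda=\bigoplus d_i\Z\xi_i\subset\Lambda'$.
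\end{proof}

\section{Multiplication maps on covers of $E^g$}\label{sec_theta}

The following notation is used for the whole section.

\begin{sett}\label{sett}
Let $\Lambda\subset\Z^g$ be a lattice as in Lemma \ref{lem_lattice}. Put
\[
\Lambda^*=\{b\in\R^g\mid b\cdot m\in\Z\text{ for all }m\in\Lambda\},\qquad K=\Lambda^*/\Z^g,
\]
and fix a set $\Sigma\subset\Lambda^*$ of representatives of $K$. For $\tau\in\C$ with $\Imag\tau>0$, let
\[
X=\C^g/(\Z^g+\tau\Lambda),
\]
and let $L$ be the pull-back to $X$ of the product principal polarization on $E^g$, where $E=\C/(\Z+\tau\Z)$. Explicitly, $H^0(L^k)$ consists of the $\Z^g$-periodic entire functions $f$ on $\C^g$ such that
\begin{equation}\label{eq_auto}
f(z+\tau m)=\e\big(-k(\tau\, m\cdot m/2+m\cdot z)\big)\,f(z)\qquad\text{for all } m\in\Lambda .
\end{equation}
Up to sign, $c_1(L)$ is the form $(n+\tau m,\,n'+\tau m')\mapsto m\cdot n'-m'\cdot n$. Its elementary divisors are those of $\Lambda\subset\Z^g$, so $L$ has type $D$.
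\end{sett}

Put $q=\e(\tau/4)$. The classical theta functions of order one and two on $E^g$ are
\[
\theta(z)=\sum_{n\in\Z^g}q^{2n\cdot n}\,\e(n\cdot z),\qquad
\Theta_\ep(z)=\sum_{n\in\ep+2\Z^g}q^{n\cdot n}\,\e(n\cdot z)\quad(\ep\in\{0,1\}^g).
\]
They satisfy \eqref{eq_auto} for all $m\in\Z^g$, with $k=1$ and $k=2$ respectively. Reindexing a double sum over $(n,n')$ by $(n+n',n-n')$ gives the addition formula
\begin{equation}\label{eq_add}
\theta(z+w)\,\theta(z-w)=\sum_{\ep}\Theta_\ep(z)\,\Theta_\ep(w).
\end{equation}
For $w\in\C^g$, consider the $|K|\times 2^g$ matrix
\[
A(w)=\big(\Theta_\ep(w+b)\big)_{b\in K,\ \ep\in\{0,1\}^g}.
\]

\begin{lem}[{cf.\ \cite[Section 2]{FG1}}]\label{lem_rank}
If $A(s/2)$ has rank $2^g$ for every $s\in\Sigma$, then the map $H^0(L)^{\otimes2}\to H^0(L^2)$ is surjective.
\end{lem}

\begin{proof}
For $s\in\Lambda^*$ and $m\in\Z^g$, the functions $\theta(z+s)$ and $\Theta_\ep(z+s/2)$ satisfy \eqref{eq_auto} up to the extra factor $\e(-m\cdot s)$, which is $1$ if $m\in\Lambda$. They are therefore sections of $L$ and $L^2$ respectively. Distinct $s\in\Sigma$ give distinct characters $m\mapsto\e(-m\cdot s)$ of $\Z^g$, and distinct $\Theta_\ep$ have disjoint Fourier supports. Hence the $2^g|K|=h^0(L^2)$ functions $\Theta_\ep(z+s/2)$ with $s\in\Sigma$ are linearly independent, and form a basis of $H^0(L^2)$.

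For $s\in\Sigma$ and $b\in\Lambda^*$, formula \eqref{eq_add} gives
\[
\theta(z+s+b)\,\theta(z-b)=\sum_\ep\Theta_\ep(s/2+b)\,\Theta_\ep(z+s/2).
\]
The left side is a product of two sections of $L$, and the coefficients on the right form the row of $A(s/2)$ indexed by $b$. If $A(s/2)$ has rank $2^g$, each $\Theta_\ep(z+s/2)$ is a linear combination of these products.
\end{proof}

The next lemma is where the choice of $\Lambda$ matters.

\begin{lem}\label{lem_indep}
Let $u_i,v_i\in\C$ with $u_i\neq0$ for $1\leq i\leq g$. Then the $2^g$ functions
\[
f_\ep(b)=\prod_{i:\,\ep_i=1}\big(u_i\,\e(b_i)+v_i\,\e(-b_i)\big)\qquad(\ep\in\{0,1\}^g)
\]
on $K$ are linearly independent.
\end{lem}

\begin{proof}
Order $\Z^g$ totally by setting $m<m'$ if $m'-m$ is positive. For $m\in\Z^g$, let $\psi_m$ be the character $b\mapsto\e(m\cdot b)$ of $K$. Then $\psi_m=\psi_{m'}$ if and only if $m'-m\in\Lambda$.

Take a nontrivial linear combination of the given functions, and let $\ep$ be the largest index occurring in it. On expanding the products, we obtain a nonzero multiple of $\psi_\ep$ plus multiples of characters $\psi_m$ with $m\in\{-1,0,1\}^g$ and $m<\ep$. For each such $m$, the vector $\ep-m$ is positive and lies in $\{-1,0,1,2\}^g$. Thus $\ep-m\notin\Lambda$, that is, $\psi_m\neq\psi_\ep$. Since distinct characters are linearly independent, the combination is nonzero.
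\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
By Lemma \ref{lem_lattice} we may work in Setting \ref{sett}. The minimum of $n\cdot n$ on $\ep+2\Z^g$ is $\ep\cdot\ep$, and it is attained exactly when $n_i=\pm\ep_i$ for all $i$. Hence
\[
\lim_{q\to0}\,q^{-\ep\cdot\ep}\,\Theta_\ep(z)=\prod_{i:\,\ep_i=1}\big(\e(z_i)+\e(-z_i)\big).
\]
So after its columns are rescaled, $A(s/2)$ tends to the matrix $(f_\ep(b))$ with $u_i=\e(s_i/2)$ and $v_i=\e(-s_i/2)$. This limit has rank $2^g$ by Lemma \ref{lem_indep}. As $\Sigma$ is finite, all the matrices $A(s/2)$ with $s\in\Sigma$ have rank $2^g$ when $\Imag\tau$ is large. The theorem follows from Lemmas \ref{lem_rank} and \ref{lem_one}.
\end{proof}

\section{Types with admissible sequences}\label{sec_groups}

Fix a type $D=(d_1,\dots,d_g)$. Write $G=G_D$ and $C=\{-1,0,1,2\}$.

\begin{prop}\label{prop_odd}
If $d_1$ is odd and $|G|\geq 2^{2g-1}$, then $G$ contains an admissible sequence of length $g$.
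\end{prop}

\begin{proof}
Let $r$ be the number of even $d_i$, so that $r\leq g-1$. Both $G/2G$ and the kernel of multiplication by $2$ on $G$ are isomorphic to $(\Z/2\Z)^r$. By induction on $k\leq g$, we construct an admissible sequence $a_1,\dots,a_k$ whose image in $G/2G$ spans a subspace of dimension $\min\{k,r\}$. For $k=0$ we take the empty sequence.

Suppose that such a sequence is given for some $k\leq g-1$, and put
\[
B=\Big\{-\sum_{i=1}^kc_ia_i\ \Big|\ c\in C^k\Big\}.
\]
The sequence $a_1,\dots,a_k,x$ is admissible if $x\notin B$ and $2x\notin B$. Define
\[
S=\begin{cases}2G+\langle a_1,\dots,a_k\rangle&\text{if }k<r,\\ B&\text{if }k\geq r,\end{cases}
\qquad\qquad T=\{x\in G\mid 2x\in B\}.
\]
Since $B\subset S$, any $x\notin S\cup T$ can serve as $a_{k+1}$. Both $S$ and $T$ contain $0$, so such an $x$ exists once we show that each has at most $|G|/2$ elements.

If $k<r$, then $S$ is a proper subgroup. If $k\geq r$, then $|S|\leq4^k\leq 4^{g-1}\leq|G|/2$.

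For $T$, note that $C$ has two even and two odd elements, so reduction $C^k\to(\Z/2\Z)^k$ is $2^k$-to-one. The map $(\Z/2\Z)^k\to G/2G$ defined by $a_1,\dots,a_k$ has a kernel of order $2^{k-\min\{k,r\}}$. Hence $|B\cap2G|\leq2^{2k-\min\{k,r\}}$, and
\[
|T|=2^r\,|B\cap2G|\leq2^{k+\max\{k,r\}}\leq4^{g-1}\leq|G|/2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop_even}
If $d_1$ is even, $|G|\geq2^{2g-1}$ and $D\neq(2,4,\dots,4)$, then $G$ contains an admissible sequence of length $g$.
\end{prop}

\begin{proof}
Write $d_i=2h_i$, so that $h_1\cdots h_g\geq2^{g-1}$. For an integer $h\geq1$ we have $2^{h-1}\geq h$, with equality only if $h\leq2$. Hence $\sum(h_i-1)\geq g-1$, and equality would force $(h_1,\dots,h_g)=(1,2,\dots,2)$, which is excluded. Thus
\begin{equation}\label{eq_sum}
\sum_{i=1}^g(h_i-1)\geq g .
\end{equation}
We can therefore choose a map $\sigma$ from $\{1,\dots,g\}$ to itself which fixes every $i$ with $h_i\geq2$ and takes each value $j$ at most $h_j-1$ times. In particular $h_{\sigma(i)}\geq 2$ for all $i$. With $\gamma_1,\dots,\gamma_g$ the standard generators of $G$, set
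\[
a_i=\gamma_i\quad\text{if }h_i\geq2,\qquad\qquad a_i=\gamma_i+\gamma_{\sigma(i)}\quad\text{if }h_i=1.
\]
In both cases $2a_i=2\gamma_{\sigma(i)}$. The $a_i$ generate $G$, so they give a basis of $G/2G\simeq(\Z/2\Z)^g$.

Suppose that $\sum c_ia_i=0$ with $c\in C^g$. Reducing modulo $2G$ shows that each $c_i$ is $0$ or $2$. The relation then reads $\sum_j 2n_j\gamma_j=0$, where $n_j\leq h_j-1$ is the number of $i\in\sigma^{-1}(j)$ with $c_i=2$. Since $2n_j<d_j$, every $n_j$ vanishes, and so $c=0$.
\end{proof}

Inequality \eqref{eq_sum} is the condition $\sum d_i\geq4g$, which Ito also uses for $d_1=2$, by way of the basepoint-freeness theorem of \cite{FG2}. The elements $2a_i$ form a zero-sum free sequence of the standard kind that bounds the Davenport constant of $2G$ from below.

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_odd} or Proposition \ref{prop_even}, according to the parity of $d_1$, the group $G_D$ contains an admissible sequence of length $g$. Apply Theorem \ref{thm_criterion}.
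\end{proof}

\begin{ex}
Theorem \ref{thm_criterion} also applies below the bound $2^{2g-1}$. For a positive $c\in C^g$, the integer $\sum c_i2^{i-1}$ lies between $1$ and $2^{g+1}-2$. Hence $1,2,\dots,2^{g-1}$ is admissible in $\Z/d\Z$ whenever $d\geq2^{g+1}-1$, and a general $(X,L)$ of type $(1,\dots,1,d)$ is then projectively normal. This was conjectured in \cite{FG1} and first proved in \cite{Ito1d}.
\end{ex}

\section{A supplement on basepoint-freeness thresholds}\label{sec_beta}

Ito proves Theorem \ref{thm_main} in the slightly stronger form that the threshold $\beta(X,L)$ of a general $(X,L)$ is less than $1/2$ \cite[Section 6]{Ito}. For basepoint free $L$, it follows from \cite[Theorems D and 5.2]{JP} that $\beta(X,L)<1/2$ if and only if
\begin{equation}\label{eq_twist}
H^0(L)\otimes H^0(L\otimes P)\to H^0(L^2\otimes P)\quad\text{is surjective for every }P\in\Pic^0(X).
\end{equation}
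Condition \eqref{eq_twist} itself makes $L$ basepoint free, because $L^2$ is. The stronger form therefore follows from Section \ref{sec_groups} and the next proposition, in which we make the limit of Section \ref{sec_theta} uniform.

\begin{prop}
If $G_D$ contains an admissible sequence of length $g$, then \eqref{eq_twist} holds for a general $(X,L)$ of type $D$.
\end{prop}

\begin{proof}
Condition \eqref{eq_twist} is Zariski open in families, since $\Pic^0$ is proper. So it is enough to check it in Setting \ref{sett} for large $\Imag\tau$. Each $L\otimes P$ is the translate of $L$ by some $y\in\C^g$. The proof of Lemma \ref{lem_rank}, with $s+y$ in place of $s$, reduces us to showing that for large $\Imag\tau$ the matrix $A(w)$ has rank $2^g$ for \emph{all} $w\in\C^g$.

First, Lemma \ref{lem_indep} remains true if we only assume $(u_i,v_i)\neq(0,0)$ for each $i$. Indeed, if $u_i=0$, then multiplying all the $f_\ep$ by $v_i^{-1}\e(b_i)$ and exchanging the values $\ep_i=0$ and $\ep_i=1$ replaces $(0,v_i)$ by $(v_i^{-1},0)$. Hence the matrices $(f_\ep(b))$ with $\max\{|u_i|,|v_i|\}=1$ for all $i$ form a compact set $\mathcal F$ of matrices of rank $2^g$, and $\mathcal F$ does not depend on $\tau$.

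Next, for $n\in\Z^g$ we have $\Theta_\ep(z+\tau n/2)=q^{-n\cdot n}\,\e(-n\cdot z)\,\Theta_{\ep+n}(z)$, with indices read modulo $2$. Translating $w$ by $\tau n/2$ thus rescales the rows of $A(w)$ and permutes its columns. So we may assume that $|\Imag w_i|\leq\Imag\tau/4$ for all $i$, that is,
\[
\rho_i:=\max\{|\e(w_i)|,|\e(-w_i)|\}\leq|q|^{-1}.
\]
Put $u_i=\e(w_i)/\rho_i$ and $v_i=\e(-w_i)/\rho_i$, and divide the column of $A(w)$ indexed by $\ep$ by $\prod_i(q\rho_i)^{\ep_i}$. The entry in position $(b,\ep)$ becomes the product over $i$ of the series
\[
(q\rho_i)^{-\ep_i}\sum_{n\in\ep_i+2\Z}q^{n^2}\,\e\big(n(w_i+b_i)\big).
\]
The terms with $|n|\leq1$ add up to $1$ if $\ep_i=0$, and to $u_i\e(b_i)+v_i\e(-b_i)$ if $\ep_i=1$. The other terms contribute at most $\sum_{|n|\geq2}|q|^{n^2-|n|}$ in absolute value. The distance from the rescaled matrix to $\mathcal F$ therefore tends to $0$ as $q\to0$, uniformly in $w$. By compactness of $\mathcal F$, its rank is $2^g$ for all $w$ once $|q|$ is small.
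\end{proof}

\end{document}
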